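# Normal and Anomalous Diffusion of a Massive Particle among Quenched Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle of arbitrary mass, subject to friction and a uniform field $E$, moves through a one-dimensional random array of scatterers. Exact expressions for the velocity power spectrum and the diffusion constant $D$ are derived in the whole conducting phase, extending those known in the overdamped limit. In strong fields and a bounded potential, any nonzero mass changes the decay of $D$ from $E^{-3}$ to $E^{-7}$. For random triangular wells there is an explicit critical mass. Below it the threshold field and the critical exponents are those of the massless particle, while at and above it diffusion is normal even at the threshold. The critical scaling form of the spectrum is found for all subcritical masses. It replaces the $1/\omega$ law previously proposed for zero mass.

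PACS numbers: 05.40.-a, 05.60.Cd

## I. INTRODUCTION

Anomalous transport in random media is usually studied in the presence of thermal noise [1]. Kunz, Livi and Sütő [2] showed that frozen disorder suffices. For an overdamped particle driven through independent scatterers they computed the velocity power spectrum and the diffusion constant, and found that diffusion can become anomalous at the threshold of conduction. Later work treated dichotomous forces [3], the anomalous laws at threshold [4,5], and correlated potentials [6]. Elías and Kolton [7] found that in strong fields $D\propto E^{-1}$ for random-field disorder and $D\propto E^{-3}$ for random-bond disorder.

These exact results all concern zero mass, where the time spent in a scatterer depends on that scatterer alone. With inertia it depends on all the preceding ones. Denisov and Kantz [4] treated a small mass approximately, neglecting the memory beyond one layer of their medium, and found a change of amplitudes but not of exponents. Elías and Kolton noted that they knew of no analytical solution at finite mass, and reported from simulations that their two laws persist. Inertia is well understood in a periodic potential, where a large enough mass lowers the threshold [8,9], but there is then no diffusion without noise.

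In this paper we solve the model of [2] for every mass, and obtain four results.

1. The spectrum and the diffusion constant are given exactly, at all fields above threshold, by Eqs. (14) and (12).
2. The law $D\propto E^{-1}$ holds for every mass. The law $D\propto E^{-3}$ fails for every $m>0$ and is replaced by $D\propto m^{-4}E^{-7}$, Eq. (21).
3. For the triangular wells of [2], anomalous diffusion at threshold disappears at a critical mass $m_c$, Eq. (24).
4. Below $m_c$ the spectrum obeys the scaling law (31). At $m=0$ this corrects the $1/\omega$ law of [2].

The method uses the fact that friction makes the map from entrance to exit kinetic energy a contraction. This gives access to standard tools, namely iterated random maps [10] and the Nagaev–Guivarc'h spectral method [11].

Section II constructs the running state and derives the general formulae. Section III applies them to a gas and a crystal of scatterers and to strong fields. Section IV treats the transition to localization. Section V contains the scaling law and some closing remarks. Equation numbers of [2] refer to its arXiv version.

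## II. GENERAL SETUP

The particle obeys

$$m\ddot x+\dot x=E-V'(x),\qquad V'(x)=\sum_{j\in\mathbb Z}\phi_j'(x-r_j), \tag{1}$$

with $m\ge0$ and $E>0$. The functions $\phi_j'$ are piecewise smooth, vanish outside $[-a,a]$ and satisfy $|\phi_j'|\le c$. The $j$-th *cell* is the interval $(r_{j-1}+a,\,r_j+a]$, a free gap followed by a scatterer. Its length is $L_j\ge\sigma\ge2a$.

The pairs $(L_j,\phi_j')$ are independent and identically distributed. The length $L$ has mean $\ell$ and a finite exponential moment, and the step $\Delta=\int\phi'$ has mean zero. The scatterers of [2] have $\Delta\equiv0$ (random-bond disorder). The layered medium of [4] has $\Delta\not\equiv0$ (random-field disorder). The letter $C$ denotes nonrandom constants.

*The running state.* Let $m>0$. While the particle moves to the right, its velocity $u$ is a function of position, and $k=u^2$ satisfies

$$\frac m2\,k'(x)=E-V'(x)-\sqrt{k_+},\qquad k_+=\max(k,0). \tag{2}$$

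We use (2) also for $k<0$, which signals that the particle has been stopped. The right side is continuous and nonincreasing in $k$. Hence solutions are unique to the right, depend continuously on the data, keep their order and never move apart. A subsolution stays below a solution.

Fix $U\ge E+c$. A solution that starts below $U^2$ stays below it. Since $u-\tilde u=(k-\tilde k)/(u+\tilde u)$, two solutions with values in $[0,U^2]$ satisfy

$$|k(x)-\tilde k(x)|\le e^{-x/mU}\,|k(0)-\tilde k(0)|,\qquad x\ge0. \tag{3}$$

Start (2) from $U^2$ at $x_0$ and let $x_0\to-\infty$. The solutions decrease to a limit $k_E(x)$, which depends only on the medium to the left of $x$. Define

$$E_c(m)=\inf\{E>0:\ k_E\ge0\text{ everywhere, with probability }1\}\le c. \tag{4}$$

If $k_{E'}\ge0$ and $E>E'$, then $k_{E'}+(E-E')^2$ is a subsolution at field $E$. Thus for $E>E_c$ we have $\sqrt{k_E}\ge E-E_c$ everywhere. This is the running state, and by (3) it attracts all other running solutions.

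For $E<E_c$ the particle is localized. Indeed, with positive probability a finite block of cells takes an initial value slightly above $U^2$ to a negative one, and such blocks recur infinitely often. A particle that turns back at its rightmost position has lost energy and never passes that point. An unbounded trajectory would therefore give a nonnegative solution of (2) on a half-line, with $\limsup k\le U^2$. The blocks exclude this.

*The transfer operator.* Let $E>E_c$. For a particle entering a cell with squared velocity $k$, let $\vartheta(k,x)$ be the time needed to advance by $x$. Let $\tau(k)=\vartheta(k,L)$ be the passage time and $\Phi(k)$ the squared exit velocity.

In the running state the entrance values form a stationary ergodic Markov chain, $k_j=\Phi_j(k_{j-1})$, whose law we call $\pi$. A bar denotes the average over one cell at fixed $k$. Brackets $\langle\cdot\rangle$ denote the further average over $k$ with law $\pi$.

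Put $I=[\min\operatorname{supp}\pi,\,U^2]$. By continuity and order preservation, almost every $\Phi$ maps $I$ into itself, and $E-E_c\le u\le U$ for all entrance values in $I$. For $0<\nu\le1$ we use the Hölder norm on $I$,

$$\|h\|=\sup|h|+[h]_\nu,\qquad [h]_\nu=\sup\frac{|h(k)-h(\tilde k)|}{|k-\tilde k|^\nu}.$$

If $k<\tilde k$, then $0\le\tilde u^2-u^2\le\tilde k-k$ throughout the cell. Hence $1/u-1/\tilde u\le u^{-1}\min\{1,(\tilde k-k)/u^2\}$, and

$$0\le\vartheta(k,x)-\vartheta(\tilde k,x)\le\tau(k)-\tau(\tilde k)\le(\tilde k-k)^\nu\int_0^Lu^{-1-2\nu}dx. \tag{5}$$

In particular $\|\vartheta(\cdot,x)\|\le\|\tau\|\le CL$. The transfer operator

$$(P_\mu h)(k)=\overline{e^{-\mu\tau(k)}\,h(\Phi(k))} \tag{6}$$

is therefore analytic in $\mu$ in a half-plane containing $\operatorname{Re}\mu\ge0$. With $\rho=e^{-\nu\sigma/mU}$, Eq. (3) gives $[h\circ\Phi]_\nu\le\rho[h]_\nu$. Thus

$$\|P_0^nh-\Pi h\|\le C\rho^n[h]_\nu,\qquad \Pi h=\langle h\rangle. \tag{7}$$

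For $m=0$ we have $u=E-V'$ and $E_c=\operatorname{ess\,sup}V'$. Nothing then depends on $k$, and we take $I$ to be a point.

We use the perturbation theory of an isolated simple eigenvalue [11,12] in the following form. If $\|P_\mu-P_0\|=O(\eta)$ with $\eta$ small, there are a number $\lambda$, a rank-one projection $\Pi_\mu$ and $\rho_1<1$ such that

$$P_\mu^n=\lambda^n\Pi_\mu+O(\rho_1^n),\qquad \Pi_\mu=\Pi+O(\eta),\qquad\lambda=\langle e^{-\mu\tau}\rangle+O(\eta^2). \tag{8}$$

The estimates are uniform as long as (7) is, and $\lambda$ and $\Pi_\mu$ are analytic where $P_\mu$ is. To obtain the last estimate, normalize the eigenfunction $h=1+O(\eta)$ by $\langle h\rangle=1$. Then $\lambda=\langle P_\mu1\rangle+\langle(P_\mu-P_0)(h-1)\rangle$. For $\lambda\ne1$ it follows that

$$(1-P_\mu)^{-1}=\frac{\Pi_\mu}{1-\lambda}+N_\mu,\qquad N_\mu=\sum_{n\ge0}P_\mu^n(1-\Pi_\mu)=O(1).$$

*Velocity correlations.* By the ergodic theorem the mean velocity is $v=\ell/\langle\tau\rangle$. Choosing the origin of time uniformly along the running trajectory makes $\dot x(t)$ a stationary process. The mean of a quantity is then its time integral over one cell, averaged with $\langle\cdot\rangle$ and divided by $\langle\tau\rangle$.

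Let $K(t)$ be the covariance of $\dot x$ and $\hat K(\mu)$ its Laplace transform. For a stationary process the definitions of [2] read

$$S(\omega)=2\lim_{\epsilon\downarrow0}\operatorname{Re}\hat K(\epsilon+i\omega),\qquad D=\lim_{\epsilon\downarrow0}\hat K(\epsilon). \tag{9}$$

Take any real constant $s$, and count time from the entrance of a cell. Set

$$\alpha_\mu=\int_0^\tau e^{-\mu t}(\dot x-s)\,dt,\qquad \beta_\mu=\iint_{0<t<t'<\tau}e^{-\mu(t'-t)}(\dot x(t)-s)(\dot x(t')-s)\,dt\,dt'. \tag{10}$$

Consider the Laplace transform of the correlation of $\dot x-s$. Pairs of times in the same cell contribute $\beta_\mu$. If the later time lies $n+1$ cells further on, averaging over those cells gives $e^{-\mu\tau}\alpha_{-\mu}\,(P_\mu^n\overline{\alpha_\mu})\circ\Phi$. For $\operatorname{Re}\mu>0$ the sum over $n$ converges uniformly, because $\tau\ge\sigma/U$. Therefore

$$\hat K(\mu)+\frac{(v-s)^2}{\mu}=\frac1{\langle\tau\rangle}\Big\langle\beta_\mu+e^{-\mu\tau}\alpha_{-\mu}\,\big[(1-P_\mu)^{-1}\overline{\alpha_\mu}\big]\circ\Phi\Big\rangle. \tag{11}$$

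To let $\mu\to0$, choose $s=v$. Then $\alpha_0=X:=L-v\tau$ has mean zero, and $\beta_0=X^2/2$. By (8), $1-\lambda=\mu\langle\tau\rangle+O(\mu^2)$. Since $\Pi_\mu$ has rank one, its contribution to (11) is $(1-\lambda)^{-1}$ times two factors, each equal to $\langle X\rangle+O(\mu)=O(\mu)$. Hence $\hat K$ is analytic at the origin, and

$$2D=S(0)=\frac{\langle X^2\rangle+2\langle X\;g\circ\Phi\rangle}{\langle\tau\rangle},\qquad g=\sum_{n\ge0}P_0^n\overline X. \tag{12}$$

The series converges geometrically by (7).

The diffusion is also normal in the sense of distributions. Since $g-P_0g=\overline X$, the variables $X_j+g(k_j)-g(k_{j-1})$ are stationary ergodic martingale differences, with variance $2D\langle\tau\rangle$. Their sums obey the invariance principle [13]. The number of cells crossed by time $t$ is asymptotic to $t/\langle\tau\rangle$, and the unfinished cell contributes $o(\sqrt t)$. So $(x(t)-vt)/\sqrt t$ tends in law to a centered Gaussian of variance $2D$.

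This argument needs only (7) and $\overline{\|\tau\|^2}<\infty$. It also shows that $D=0$ is possible only if the partial sums of the $X_j$ are bounded.

## III. MODELS

### A. A gas of scatterers

In the infinite-volume limit of the gas of [2], $L-\sigma$ is exponentially distributed and independent of $\phi$. To reach the imaginary axis in (11) we must invert $1-P_{i\omega}$. For $\operatorname{Re}\mu\ge0$,

$$\sup|P_\mu h|\le e^{-\operatorname{Re}\mu\,\sigma/U}\sup|h|,\qquad [P_\mu h]_\nu\le\rho[h]_\nu+C|\mu|\sup|h|. \tag{13}$$

The unit ball of the Hölder space is compact in the supremum norm. Under these conditions the theorem of Ionescu Tulcea–Marinescu and Hennion [11] states that the spectral radius of $P_\mu$ is at most 1, and that its spectrum outside the disc of radius $\rho$ consists of isolated eigenvalues of finite multiplicity.

Suppose $P_{i\omega}h=\lambda h$ with $|\lambda|=1$, $h\ne0$ and $\omega\ne0$. At a point $k_0$ where $|h|$ is maximal, the average (6) can reach its bound only if

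$$e^{-i\omega\tau(k_0)}h(\Phi(k_0))=\lambda h(k_0)$$

for almost every cell. By continuity this holds for some $\phi$ and all $L\ge\sigma$. As $L\to\infty$ the particle reaches the scatterer with a velocity tending to $E$. So $\Phi(k_0)$ converges, while $\tau(k_0)$ grows continuously without bound. This is a contradiction, and the spectral radius of $P_{i\omega}$ is less than 1.

Now $2\operatorname{Re}\beta_{i\omega}=|\alpha_{i\omega}|^2$, and the term $(v-s)^2/i\omega$ is imaginary. Equation (11) therefore gives

$$\boxed{S(\omega)=\frac1{\langle\tau\rangle}\Big\{\langle|\alpha_{i\omega}|^2\rangle+2\operatorname{Re}\Big\langle e^{-i\omega\tau}\alpha_{i\omega}^*\,\big[(1-P_{i\omega})^{-1}\overline{\alpha_{i\omega}}\big]\circ\Phi\Big\rangle\Big\}} \tag{14}$$

for all $m\ge0$, $E>E_c(m)$ and $\omega\ne0$. This is our main result. Its ingredients come from the passage through a single cell, and the Neumann series of the resolvent converges geometrically.

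For $m=0$ the operator is a number. Take $s=E$, let $\tau_s$ be the time spent in the scatterer, and write $\alpha_\mu=e^{-\mu(L-2a)/E}\mathcal C(\mu)/\mu$. Averaging over the gap gives

$$S(\omega)=\frac{1}{\langle\tau\rangle\omega^2}\Bigg\{\overline{|\mathcal C(i\omega)|^2}+2\operatorname{Re}\frac{\overline{e^{-i\omega\tau_s}\mathcal C(-i\omega)}\;\;\overline{\mathcal C(i\omega)}}{e^{i\omega(\sigma-2a)/E}\,[1+i\omega(\ell-\sigma)/E]-\overline{e^{-i\omega\tau_s}}}\Bigg\}. \tag{15}$$

After complex conjugation under the real part, this is Eq. (48) of [2]. Likewise (12) reduces to Eq. (51) there.

### B. A crystal of scatterers

Here $L\equiv\sigma$ and there are no long gaps. Still, (13) shows that $1-P_\mu$ is a Fredholm operator for $\operatorname{Re}\mu\ge0$, and is invertible for $\operatorname{Re}\mu>0$. By the analytic Fredholm theorem [12], its inverse is meromorphic near the closed half-plane. So (14) holds outside a discrete set of frequencies.

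Such exceptions do occur, since identical scatterers give a periodic motion with spectral lines. The same argument applies to every cell distribution admitted in Section II.

### C. Strong fields

Integrating (2) over a cell gives $\int u\,dx=EL-\Delta-\frac m2(\Phi-k)$. Combining this with the identity $1/u=2/E-u/E^2+(u-E)^2/(E^2u)$, we find

$$\tau=\frac LE+\frac{\Delta+W+\frac m2(\Phi-k)}{E^2},\qquad W=\int_0^L\frac{(u-E)^2}{u}\,dx. \tag{16}$$

In particular $1/v=1/E+\langle W\rangle/(\ell E^2)$, so $v<E$ unless the force vanishes.

For a cell observable $Z$, let $\Sigma^2(Z)=\lim n^{-1}\operatorname{Var}(Z_1+\dots+Z_n)$. Then $\Sigma$ is a seminorm, and $2D\langle\tau\rangle=\Sigma^2(X)$. The term $\Phi-k$ telescopes, so

$$2D=\frac{v^3}{\ell E^4}\,\Sigma^2\big(\Delta+W-L\langle W\rangle/\ell\big). \tag{17}$$

Let $E\to\infty$ at fixed $m>0$, with $U=E+c$. We need a bound on $\Sigma$. The variables $Z-\overline Z$ are martingale differences. By (3), the covariance of $\overline Z$ at lag $n$ is at most $e^{-n\sigma/mU}\operatorname{sd}(\overline Z)\operatorname{Lip}(\overline Z)\operatorname{sd}(k)$. Here sd is the standard deviation, and Lip is the Lipschitz constant on an invariant interval carrying $\pi$. Summing over $n$,

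$$\Sigma(Z)\le\langle Z^2\rangle^{1/2}+\big[CE\operatorname{sd}(\overline Z)\operatorname{Lip}(\overline Z)\operatorname{sd}(k)\big]^{1/2}. \tag{18}$$

We also use that the derivative of $(u-E)^2/u$ with respect to $u^2$ is $(u^2-E^2)/2u^3$.

*Random-field disorder.* We have $|u-E|\le c$. Hence $W=O(L/E)$, $\operatorname{Lip}(\overline W)=O(E^{-2})$ and $\operatorname{sd}(k)=O(E)$. Equation (18) gives $\Sigma(W)\to0$, and therefore

$$\lim_{E\to\infty}2DE=\overline{\Delta^2}/\ell, \tag{19}$$

whatever the mass.

*Random-bond disorder.* Now $\Delta\equiv0$ and $V$ is bounded. Subtract its spatial mean to get $\tilde V$, so that $\overline{\int_0^L\tilde V}=0$. Put $\zeta=\frac m2(k-E^2)+\tilde V$. Equation (2) becomes

$$\zeta'=E-u=-\frac{2(\zeta-\tilde V)}{m(u+E)}. \tag{20}$$

The interval $[\inf\tilde V,\sup\tilde V]$ is thus invariant and attracting, and we restrict $\zeta$ to it. Then $u-E=O(1/E)$. If $\zeta_0$ is the entrance value,

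$$\zeta(x)=\zeta_0+O(L/E),\qquad \zeta(L)-\zeta_0=-\frac1{mE}\Big(L\zeta_0-\int_0^L\tilde V\Big)+O(L^2/E^2).$$

The cell is independent of $\zeta_0$. Stationarity of the second and fourth moments therefore gives

$$\frac{2\ell}{mE}\langle\zeta_0^2\rangle=O(E^{-2}),\qquad\frac{4\ell}{mE}\langle\zeta_0^4\rangle=O(E^{-2}\langle\zeta_0^2\rangle)+O(E^{-4}).$$

Hence $\langle\zeta_0^2\rangle=O(E^{-1})$ and $\langle\zeta_0^4\rangle=O(E^{-2})$. Inserting (20) in $W$, we obtain $m^2E^3W=Y+Z$, where

$$Y=\int_0^L\tilde V^2dx,\qquad Z=L\zeta_0^2-2\zeta_0\int_0^L\tilde V\,dx+O(L^2/E).$$

It follows that $\langle Z^2\rangle=O(E^{-1})$. Since $\overline Z=\ell\zeta_0^2+O(1/E)$, also $\operatorname{sd}(\overline Z)=O(E^{-1})$. Moreover $\operatorname{sd}(k)=O(E^{-1/2})$. Finally $\operatorname{Lip}(\overline Z)=m^2E^3\operatorname{Lip}(\overline W)=O(1)$, because $u^2-E^2$ is bounded.

Thus (18) gives $\Sigma(Z)\to0$. The $Y_j$ are independent, and (17) yields

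$$\lim_{E\to\infty}2DE^7=\frac{1}{m^4\ell}\;\overline{\big(Y-L\overline Y/\ell\big)^2},\qquad m>0. \tag{21}$$

For $m=0$, on the other hand, $EW\to\int V'^2$, and (17) gives $D\propto E^{-3}$. The reason for the difference is that a fast massive particle responds to the potential rather than to the force: $u-E\approx-\tilde V/mE$ instead of $-V'$.

The random-bond example of [7] is a crystal with $\sigma=2a=1$ and triangular scatterers whose slope is uniform on $[-1,1]$. It has $2D\sim4/(45E^3)$ at $m=0$, whereas (21) gives $2D\sim1/(1620\,m^4E^7)$. For a massive particle the $E^{-3}$ law can therefore only be an intermediate regime.

## IV. FROM CONDUCTION TO LOCALIZATION

We consider a gas or a crystal of the triangular wells of [2],

$$\phi_j(x)=f_j\,(|x|-a),\qquad|x|\le a,\qquad0<f_j<c. \tag{22}$$

The variable $y=c-f$ has a density $p(y)>0$ on $(0,c)$. We assume $p(y)\le Cy^{\kappa-1}$ and $p(y)\sim p_0y^{\kappa-1}$ as $y\to0$, with $\kappa,p_0>0$. In the notation of [2], $\kappa=\gamma+1$.

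In each cell the particle crosses the gap under the force $E$, descends under $E+f$, and climbs under $E-f$. On a stretch of length $d$ with constant force $F$, crossed in time $t$,

$$u_{\rm out}=F+(u_{\rm in}-F)e^{-t/m},\qquad Ft=d+m(u_{\rm out}-u_{\rm in}). \tag{23}$$

*The threshold.* Let $w(k,L,f;E)$ be the velocity at the bottom of the well. Let $w_*(E)=w(0,\sigma,c;E)$ be its value for a particle that starts at rest before the shortest gap and the deepest well. For $E<c$ this particle climbs the distance

$$\Lambda(E)=m\int_0^{w_*(E)}\frac{u\,du}{u+c-E}$$

before stopping. The function $\Lambda$ is continuous and strictly increasing, with $\Lambda(c)=mw_*(c)$. By energy dissipation, $\Lambda(0)<a$.

Before the bottom, the momentum $q=mu$ obeys $qq'=mF-q$ with $F>0$. By comparison, $mw_*(c)$ is strictly increasing in $m$. It ranges from $0$ to $\infty$, since $q\le2cm$, and $q^2/2+\sigma q\ge2mca$ at the bottom. So there is a unique $m_c$ with

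$$m_c\,w_*(c)\big|_{m=m_c}=a. \tag{24}$$

For $\sigma=2a$, Eq. (23) gives $m_c=a/(2c\theta)\approx0.63\,a/c$, where $\theta>0$ solves $1-\theta=e^{-2\theta}$. We claim that

$$E_c(m)=c\quad(m\le m_c),\qquad \Lambda(E_c(m))=a,\ \ E_c(m)<c\quad(m>m_c). \tag{25}$$

To prove this, note that $H=k+2V/m$ satisfies $\frac m2H'=E-\sqrt{(H-2V/m)_+}$, and that $H=k$ at the ends of a cell. By comparison, $\Phi$ is nonincreasing in $f$. A particle starting at rest gains speed in the gap. Hence for $k\ge0$,

$$\Phi(k,L,f)\ge\Phi(0,\sigma,c)=:\Phi_*(0),$$

where $\Phi_*$ is the map of the extreme cell $(\sigma,c)$. A solution can become negative only on the climb, and it then stays negative up to the exit. So $\Phi_*(0)\ge0$ implies $k_E\ge0$ everywhere.

Conversely, let $\Phi_*(0)<0$. Solutions never move apart, so $\Phi_*(k)\le k+\Phi_*(0)$ for $k\ge0$. Finitely many iterations thus make $U^2$ negative. A block of cells close to $(\sigma,c)$ does the same and has positive probability, so $k_E$ takes negative values. Finally, $\Phi_*(0)\ge0$ exactly when $E\ge c$ or $\Lambda(E)\ge a$. This proves (25).

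*Passage times.* Let $\varepsilon=E-E_c\ge0$ be small. From now on we take $U=3c$, the invariant interval $I=[0,U^2]$, and $0<\nu<\min(\kappa,1)/4$. Then (7) is uniform in $\varepsilon$. The derivation of (11) and (12) used only the invariance of $I$ and $\|\tau\|\le CL$, which the bounds below give for $\varepsilon>0$.

Write $\tau=\tau_\downarrow+\tau_\uparrow$, where $\tau_\uparrow$ is the climbing time. We have $|u-\tilde u|\le|k-\tilde k|^{1/2}$, and the force before the bottom is at least $E_c>0$. So (23) gives $\sup\tau_\downarrow+[\tau_\downarrow]_{1/2}\le CL$.

For $m\le m_c$ the force on the climb is $\delta=\varepsilon+y$, and in the same way

$$\sup\tau+[\tau]_{1/2}\le C(L+1/\delta). \tag{26}$$

More precisely,

$$0\le\tau_\uparrow-\frac{(a-mw)_+}{\delta}\le m\Big(2+\ln\frac U\delta\Big). \tag{27}$$

The lower bound follows from $\delta\tau_\uparrow=a-mw+mu_{\rm out}$. For the upper bound, either $\tau_\uparrow\le m\ln(U/\delta)$, or (23) gives $u_{\rm out}\le2\delta$.

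We next show that $\overline{\|\tau\|^2}$ stays bounded as $\varepsilon\to0$ whenever $m\ge m_c$.

Let $m=m_c$. Lowering the force on the descent by $y$ lowers $w^2$ by at most $2ay/m$. Since $mw_*=a$, this gives $w\ge w_*(c)-2y$, so $(a-mw)_+\le2m\delta$. By (27), $\tau_\uparrow\le C(1+|\ln y|)$. Interpolating with $[\tau_\uparrow]_{1/2}\le C/y$, we get $\|\tau_\uparrow\|\le C(1+|\ln y|)\,y^{-2\nu}$. This is square integrable because $4\nu<\kappa$.

Let $m>m_c$, $d=(c-E_c)/3$ and $\varepsilon\le d$. If $f\ge c-d$, the force on the climb is at most $-d$, so $u^2\ge2d(L-x)/m$ there. If $f<c-d$, then $u$ is monotone on the climb, and its end values satisfy

$$w\ge w(0,\sigma,0;E_c)>0,\qquad \Phi\ge\Phi(0,\sigma,c-d)\big|_{E=E_c}>0.$$

To see the last inequality, compare two wells of slopes $f<c$ and $c$, entered alike. The difference $G=H_f-H_c$ obeys

$$G'=\frac{2}{m(u_f+u_c)}\Big[\frac2m(V_f-V_c)-G\Big].$$

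The source term is positive. The coefficient is integrable, because the extreme cell is crossed in finite time. So $G>0$ at the exit. In both cases $\int u^{-1-2\nu}dx$ over the climb is uniformly bounded, and the argument of (5) gives $\|\tau_\uparrow\|\le C$.

*Subcritical masses.* For $m<m_c$ define

$$R=\big(a-m\,w(k,L,c;c)\big)_+, \tag{28}$$

with $k$ drawn from the law $\pi$ at $E=c$. This is the part of the steepest slope that remains after coasting. For $m=0$ it equals $a$.

The variable $R$ is positive with positive probability. Indeed, $\Phi_*(0)=0$ at $E=c$. By (3), a long block of cells close to $(\sigma,c)$ makes $k$ arbitrarily small, and $R$ is then close to $a-mw_*(c)>0$ if the next gap is short.

Subtracting (2) at two fields gives $0\le k_E-k_{E_c}\le2U\varepsilon$. Hence, by (27),

$$\tau=\frac{R_{\varepsilon,y}}{\varepsilon+y}+\tau_r,\qquad0\le\tau_r\le C(L+|\ln y|),$$

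where $0\le R_{\varepsilon,y}\le a$ and $R_{\varepsilon,y}\to R$ as $\varepsilon,y\to0$. All moments of $\tau_r$ are uniformly bounded.

For $n=1,2$, the moment $\langle\tau^n\rangle$ has a finite limit if $n<\kappa$. Otherwise the substitution $y=\varepsilon t$ gives

$$\langle\tau^n\rangle\sim p_0\langle R^n\rangle\times\begin{cases}\ln(1/\varepsilon),&n=\kappa,\\[1mm] B(\kappa,n-\kappa)\,\varepsilon^{\kappa-n},&n>\kappa,\end{cases} \tag{29}$$

where $B$ is Euler's beta function.

Comparing (29) with (26), we find $\overline{\|\tau\|}\le C\langle\tau\rangle$. So $\sup|g|\le Cv\overline{\|\tau\|}$ is bounded. So are $\langle|X|\rangle\le2\ell$ and $v\langle L\tau\rangle$. Equation (12) therefore gives $2D\langle\tau\rangle=v^2\langle\tau^2\rangle+O(1)$. For $\kappa\le2$ the first term diverges, and

$$2D\sim\ell^2\langle\tau^2\rangle/\langle\tau\rangle^3. \tag{30}$$

Three cases result.

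**1. $m\ge m_c$ with any $\kappa$, or $m<m_c$ with $\kappa>2$.** Both $v$ and $D$ have finite positive limits as $E\downarrow E_c$, and diffusion is normal at $E=E_c$.

Indeed, $\overline{\|\tau\|^2}$ is bounded and the $\tau_j$ increase to their threshold values. So each term of the series (12) converges, and (7) dominates the series. The martingale argument of Section II applies at $E=E_c$.

To see that $D>0$, choose $\epsilon>0$ with $E-\epsilon>v$. In a run of wells with $f\le\epsilon$, momentum balance gives $\sum X_j\ge[1-v/(E-\epsilon)]\sum L_j-C$. Arbitrarily long runs occur, so the partial sums are unbounded.

**2. $m<m_c$ and $1<\kappa\le2$.** The velocity has a positive limit $v_c$. The diffusion constant diverges as $\varepsilon^{\kappa-2}$, or as $\ln(1/\varepsilon)$ when $\kappa=2$.

**3. $m<m_c$ and $\kappa\le1$.** For $\kappa<1$ we have $v\propto\varepsilon^{1-\kappa}$ and $D\propto\varepsilon^{1-2\kappa}$. For $\kappa=1$ we have $v\propto|\ln\varepsilon|^{-1}$ and $D\propto\varepsilon^{-1}|\ln\varepsilon|^{-3}$.

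The exponents of [2] thus hold exactly up to $m_c$, and the mass enters the singular amplitudes through $R$. From $m_c$ on, the transition is of first order for every $\kappa$.

## V. SCALING AT CRITICALITY

Let $m<m_c$ and $0<\kappa<2$. We send $\omega\downarrow0$ with $z=\varepsilon/\omega>0$ fixed, and prove that

$$S(\omega)\sim\begin{cases}\dfrac{2\ell^2\sin\pi\kappa}{\pi p_0\langle R\rangle}\;\dfrac{z^{1-\kappa}G_1(z)}{G_1(z)^2+G_2(z)^2}\;\omega^{1-2\kappa},&\kappa<1,\\[4mm]\dfrac{2\ell^2G_1(z)}{(p_0\langle R\rangle)^3}\;\dfrac1{\omega\ln^3(1/\omega)},&\kappa=1,\\[4mm]\dfrac{2v_c^3}{\ell}\,G_1(z)\;\omega^{\kappa-2},&1<\kappa<2,\end{cases} \tag{31}$$

where

$$G_1(z)=p_0\int_0^\infty t^{\kappa-1}\Big\langle1-\cos\frac R{t+z}\Big\rangle dt,\qquad G_2(z)=p_0\int_0^\infty t^{\kappa-1}\Big\langle\sin\frac R{t+z}\Big\rangle dt. \tag{32}$$

The difficulty is that $\tau$ and its dependence on $k$ both become singular. The small Hölder exponent deals with this. Let $\Theta=C(L+1/y)$ and $\varphi(t)=\min(t,t^{2\nu})$. By (5) and (26),

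$$|e^{-i\omega\vartheta(k,x)}-e^{-i\omega\vartheta(\tilde k,x)}|\le\min\{2,\ \omega\Theta|k-\tilde k|^{1/2}\}.$$

Also $|e^{-i\omega\vartheta}-1|\le\min\{2,\omega\Theta\}$. Hence $\|e^{-i\omega\vartheta}-1\|\le C\varphi(\omega\Theta)$. The function $\varphi$ is subadditive and $2\nu<\kappa$. Splitting the $y$-integral at $y=\omega$, we obtain

$$\overline{L\,\varphi(\omega\Theta)}\le C\eta,\qquad\eta=\begin{cases}\omega^\kappa,&\kappa<1,\\ \omega\ln(1/\omega),&\kappa=1,\\ \omega,&\kappa>1,\end{cases} \tag{33}$$

uniformly in $\varepsilon\ge0$. Thus $\|P_{i\omega}-P_0\|=O(\eta)$, and (8) applies.

Choose $s=0$, so that $\alpha_{i\omega}=\int_0^Le^{-i\omega\vartheta}dx$. Then $\|\overline{\alpha_{i\omega}}-\ell\|=O(\eta)$, $\langle|e^{-i\omega\tau}\alpha_{i\omega}^*-L|\rangle=O(\eta)$ and $|\alpha_{i\omega}|\le L$. With $\psi=\langle e^{-i\omega\tau}\rangle$, Eq. (14) becomes

$$\langle\tau\rangle S(\omega)=2\operatorname{Re}\frac{\ell^2+O(\eta)}{1-\psi+O(\eta^2)}+O(1). \tag{34}$$

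It remains to evaluate $\psi$. Its real part is fixed by $\operatorname{Re}(1-\psi)=\frac12\langle|1-e^{-i\omega\tau}|^2\rangle$. Dropping $\tau_r$ changes the root mean square by $O(\omega)=o(\omega^{\kappa/2})$. Substitute $y=\omega t$. The integrand is dominated by $Ct^{\kappa-1}\min(1,t^{-2})$, so

$$\operatorname{Re}(1-\psi)\sim\omega^\kappa G_1(z),\qquad G_1(z)>0.$$

For $\kappa<1$ the same substitution, with the bound $Ct^{\kappa-1}\min(1,t^{-1})$, gives $\omega^{-\kappa}\operatorname{Im}(1-\psi)\to G_2(z)$. For $\kappa\ge1$, Eq. (29) gives

$$|\langle\sin\omega\tau\rangle-\omega\langle\tau\rangle|\le\omega^2\langle\tau^2\rangle=O(\omega^\kappa)=o(\omega\langle\tau\rangle).$$

In every case $|1-\psi|\ge\eta/C$. In particular $\lambda\ne1$, so (14) applies to the crystal as well. The right side of (34) equals $2\ell^2\operatorname{Re}(1-\psi)^{-1}+O(1)$, and its first term diverges. Inserting (29), with $B(\kappa,1-\kappa)=\pi/\sin\pi\kappa$, proves (31).

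*Comparison with the overdamped result.* For $m=0$ and $\kappa<1$, Eq. (87) of [2] gives a nonzero limit for $\omega S(\omega)$, whereas (31) gives $\omega S\to0$. The discrepancy comes from a sign.

For long passages $\mathcal C(i\omega)\approx c\,(e^{-i\omega\tau}-1)$, so $e^{i\omega\tau}\mathcal C(i\omega)\approx-c\,(e^{i\omega\tau}-1)$. The minus sign is missing in Eq. (81) of [2]. Once it is restored, the bracket in Eq. (85) there becomes the integral of $|e^{i\theta}-1|^2+2\operatorname{Re}(e^{i\theta}-1)$, which vanishes identically. The true leading term is (31) with $R=a$. A $1/\omega$ spectrum occurs only at $\kappa=1$, and then with a logarithmic factor. As a check, expanding (31) for large $z$ reproduces (30).

*Motion at the threshold.* The estimate (33) also holds at $\varepsilon=0$. There the substitution $y=t'/t$ in the decomposition of $\tau$ gives

$$\operatorname{Prob}(\tau>t)\sim b\,t^{-\kappa},\qquad b=p_0\langle R^\kappa\rangle/\kappa.$$

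Let $T_n=\tau_1+\dots+\tau_n$ and $\kappa\ne1$. For $\omega$ of order $n^{-1/\kappa}$ we have $n\eta^2\to0$. So (8) gives

$$\langle e^{-i\omega T_n}\rangle=\langle P_{i\omega}^n1\rangle=\psi^n+o(1).$$

Hence $T_n$ has the same stable limit as a sum of independent copies of $\tau$ [14]. (This use of the spectral method is modelled on [15].)

The number $n(t)$ of cells crossed satisfies $\{n(t)\ge n\}=\{T_n\le t\}$, and $x(t)=\ell n(t)+O(\sqrt{n(t)})$ in probability. For $\kappa<1$ we therefore obtain

$$\frac{x(t)}{t^\kappa}\ \longrightarrow\ \frac{\ell}{b\,\Gamma(1-\kappa)}\,Z_\kappa^{-\kappa}\quad\text{in law}, \tag{35}$$

where $Z_\kappa>0$ has Laplace transform $e^{-s^\kappa}$. For $1<\kappa<2$, the variable $(x(t)-v_ct)/t^{1/\kappa}$ tends to a totally asymmetric stable law of index $\kappa$. Diffusion at threshold is thus anomalous for every $m<m_c$ in these ranges of $\kappa$.

*Concluding remarks.* The critical mass exists because each climb is preceded by a descent. In the layered medium of [4], a cell consists of a single slope $f\in(-c,c)$ of length $2a$. Long runs of steep layers then exhaust any momentum. So $E_c=c$ for all $m$, and at threshold $k$ is arbitrarily small with positive probability. Equations (26) and (27) hold with $a$ replaced by $2a$ and $w=\sqrt k$. The proofs of (29)–(35) then apply unchanged to every mass, with $R=(2a-m\sqrt k)_+$. This establishes, without approximation, the mass independence of the exponents found in [4] for weak inertia.

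The formulae of Sections II and III hold for scatterers of any shape, while the critical theory has been proved only for piecewise linear potentials. Smooth wells, and the rounding of the transition at $m_c$ by thermal noise, remain to be studied.
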